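\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\m}{\mathrm m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Intb}{\overline{\operatorname{Int}}}
\newcommand{\Cnt}{\operatorname{Cnt}}
\newcommand{\Cntr}{\operatorname{Cnt}_{\mathrm r}}
\newcommand{\Ad}{\operatorname{Ad}}
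\newcommand{\md}{\operatorname{mod}}
\newcommand{\Obm}{\operatorname{Ob}_{\mathrm m}}
\newcommand{\Hout}{\mathrm H^{\mathrm{out}}_{\mathrm m,\mathfrak s}}

\begin{document}

\title[Outer conjugacy by Baire category]
{Outer Actions of Amenable Groups on AFD Factors of Type
III$_\lambda$, $\lambda\neq0$:\\ A Proof by Baire Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Katayama--Takesaki classification of outer
actions of a countable discrete amenable group on the approximately finite
dimensional factor of type III$_\lambda$, $0<\lambda<1$. We regard an outer
action as a point of a Polish space, on which a Polish group acts by
conjugation and perturbation. Vanishing of the second cohomology of the
central sequence algebra shows that outer actions with equal invariants have
the same orbit closure. Vanishing of the first cohomology shows that each of
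the two orbits is a $G_\delta$ set. Hence the orbits meet. The argument needs
no resolution group, model action or intertwining induction, and it applies to
type III$_1$ as well.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Katayama and Takesaki proved in \cite[Theorem 4.6]{KtT2} that an outer action
of a countable discrete amenable group $G$ on the approximately finite
dimensional (AFD) factor $\M$ of type III$_\lambda$, $0<\lambda<1$, is
determined up to outer conjugacy by four invariants: the modulus, a normal
subgroup $N$ of $G$, a homomorphism $\nu$ of $N$ into the modular group, and
the modular obstruction. The purpose of this article is to prove that theorem,
restated below as Theorem \ref{main}, by a shorter route.

The original proof identifies these invariants, through groupoid cohomology,
with those of the general theory \cite{KtT1}. The general theory passes to a
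resolution group and appeals to the classification of genuine actions
\cite{KtST}. The simplest proof known to us is that of Masuda,
\cite[\S9]{M2}, see also \cite[\S3]{M3}, which avoids resolution groups by
extending the Evans--Kishimoto intertwining argument \cite{EK,M1}. Its method
has three stages. One approximates one action by perturbations of the other,
proves a cohomology vanishing lemma with explicit bounds, and then perturbs the
two actions alternately, controlling the errors so that the resulting products
of unitaries and of automorphisms converge.

Our observation is that no bounds and no induction are needed. Conjugations and
perturbations together form a Polish group. The vanishing of $1$-cocycles in
the central sequence algebra says that its orbit maps are open, so the orbits
are $G_\delta$ sets. The approximation stage says that two such orbits have the
same closure, and Baire's theorem then makes them equal. This is done in
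\S\S1--2, for factors of any type. In \S3 the passage between the reduced
obstruction of \cite{KtT2} and the obstruction with values in the center of the
core is obtained from the single identity \eqref{reduce}.

Apart from standard structure theory, we use two results on operator algebras.
They are Ocneanu's cohomology vanishing in the central sequence algebra
(Theorem \ref{ocneanu}) and the description of approximately inner and
centrally trivial automorphisms of AFD factors (Theorem \ref{kst}). The earlier
proofs also rest on Ocneanu's theory and on this description. We invoke no
classification theorem for actions or outer actions, and no result of
\cite{KtT1,KtT2}.

Several ideas are borrowed. The invariants, and the use of unitaries of the
core to define them, are due to Katayama and Takesaki. Lemma \ref{dense} is
Masuda's approximation argument, \cite[\S3]{M1} and \cite[\S4]{M2}. The way
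$1$-cohomology enters Lemma \ref{stable} is modelled on \cite[\S3]{M3}, which
follows Jones and Takesaki \cite{JT}; Polish groups of pairs consisting of an
automorphism and a cocycle occur in both papers. Proposition \ref{baire} is a
form of a familiar principle going back to Effros \cite{Ef}, for which see also
\cite{Me}. What we believe to be new is the use of this principle in place of
the intertwining argument.

The construction of outer actions with prescribed invariants,
\cite[\S2]{KtT2}, is a separate matter from the classification theorem, and we
do not revisit it. Throughout, $\omega$ is a fixed free ultrafilter on
$\mathbb N$. Cochains are normalized, i.e., trivial whenever one argument is
the identity.

\section{Orbits of Polish Groups}

Let a Polish group $\Gamma$ act continuously on a Polish space $X$, and let
$\Gamma_0$ be a dense subgroup of $\Gamma$.

\begin{definition}
A point $\xi\in X$ is {\it stable} if every sequence $\xi_n\in\Gamma_0\xi$
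converging to $\xi$ can be written as $\xi_n=h_n\xi$ with $h_n\in\Gamma$ and
$\lim_{n\to\omega}h_n=1$.
\end{definition}

\begin{proposition}\label{baire}
If $\xi$ and $\eta$ are stable and each lies in the closure of the
$\Gamma$-orbit of the other, then $\eta\in\Gamma\xi$.
\end{proposition}

\begin{proof}
Let $V$ be a neighborhood of $1$ in $\Gamma$. We claim that $V\xi$ is a
neighborhood of $\xi$ in $\Gamma\xi$. If not, there are $g_n\in\Gamma$ with
$g_n\xi\to\xi$ and $g_n\xi\notin V\xi$. Choose $k_n\to1$ such that
$k_ng_n\in\Gamma_0$. Then $k_ng_n\xi\to\xi$, so $k_ng_n\xi=h_n\xi$ with
$\lim_{n\to\omega}h_n=1$. Thus $g_n\xi=k_n^{-1}h_n\xi$ belongs to $V\xi$ for
some $n$, a contradiction.

By translation, the continuous surjection $g\in\Gamma\mapsto g\xi\in\Gamma\xi$
is open. A separable metrizable space which is a continuous open image of a
Polish space is Polish, and a Polish subspace of $X$ is a $G_\delta$ set,
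\cite[Theorems 8.19 and 3.11]{Ke}. So $\Gamma\xi$ is a $G_\delta$ set, and the
same holds for $\Gamma\eta$. Both are dense in the Polish space
$\overline{\Gamma\xi}=\overline{\Gamma\eta}$, so they intersect by Baire's
theorem.
\end{proof}

\section{Twisted Actions and Cocycle Conjugacy}

\subsection*{The Core}
We recall some standard facts from \cite{CT,HS,Tk}. The core $\tM$ of a factor
$\M$ is generated by $\M$ and the unitaries $\psi^{it}$ implementing the
modular group $\sigma^\psi$ of a faithful semi-finite normal weight $\psi$. We
write $\cC$ for its center. The dual action $\theta$ satisfies
\[
\theta_s(\psi^{it})=e^{-ist}\psi^{it},\qquad \tM^\theta=\M .
\]
Each $\alpha\in\Aut(\M)$ extends canonically to $\tM$ by
$\alpha(\psi^{it})=(\psi\circ\alpha^{-1})^{it}$, and we keep the same letter
for the extension. Extension is a homomorphism, and its range commutes with
$\theta$. It sends $\Ad w$, $w\in\cU(\M)$, to $\Ad w$, and $\sigma^\psi_t$ to
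$\Ad\psi^{it}$.

For the rest of this section, $\M$ has separable predual and is strongly stable
(McDuff), and $Q$ is a countable discrete amenable group. Unitary groups carry
the strong topology and automorphism groups the $u$-topology. They are Polish,
and $\Aut(\tM)$ acts jointly continuously on $\cU(\tM)$. The extension map
$\Aut(\M)\to\Aut(\tM)$ is continuous. (Take $\psi$ to be a state. In the
regular representation of the core, $\alpha$ is implemented by the field of
unitaries $t\mapsto(D\psi\circ\alpha^{-1}:D\psi)_{-t}^*U_\alpha$, where
$U_\alpha$ is the standard implementation, and this depends continuously on
$\alpha$.)

\subsection*{Central Sequences}
Let $\M_\omega$ be the central sequence algebra. Its unitaries are the classes
of the sequences $(y_n)$ in $\cU(\M)$ with $\lim_{n\to\omega}\Ad y_n=\id$. A
convergent sequence $(\gamma^n)$ in $\Aut(\M)$ induces the automorphism
$(y_n)\mapsto(\gamma^n(y_n))$ of $\M_\omega$. The group $\Cnt(\M)$ of centrally
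trivial automorphisms consists of those which, as constant sequences, induce
the identity.

\begin{theorem}[Ocneanu]\label{ocneanu}
Let $\gamma_p\in\Aut(\M_\omega)$ and $a(p,q)\in\cU(\M_\omega)$ form a cocycle
action of $Q$, i.e., $\gamma_1=\id$, $a$ is normalized, and
\[
\gamma_p\gamma_q=\Ad a(p,q)\circ\gamma_{pq},\qquad
\gamma_p(a(q,r))a(p,qr)=a(p,q)a(pq,r).
\]
Suppose that each $\gamma_p$, $p\ne1$, is induced by a convergent sequence in
$\Aut(\M)$ whose limit is not in $\Cnt(\M)$.
\begin{enumerate}
\item[i)] There are $b_p\in\cU(\M_\omega)$, $b_1=1$, such that
$b_p\gamma_p(b_q)a(p,q)b_{pq}^*=1$.
\item[ii)] If $a=1$ and $w_p\in\cU(\M_\omega)$ satisfy
$w_p\gamma_p(w_q)=w_{pq}$, then $w_p=y\gamma_p(y^*)$ for some
$y\in\cU(\M_\omega)$.
\end{enumerate}
\end{theorem}

These are Propositions 7.4 and 7.2 of \cite{Oc}, whose hypothesis of strong
freeness holds by \cite[Lemma 5.7]{Oc}. Amenability is used nowhere else.

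We shall compute in the following group $E$. Take the group of sequences
$(y_n)$ in $\cU(\tM)$ for which $\Ad y_n$ converges in $\Aut(\tM)$ along
$\omega$, and divide by the subgroup of sequences with
$\lim_{n\to\omega}y_n=1$. This subgroup is normal by joint continuity. The
constant sequences embed $\cU(\tM)$ in $E$, and a sequence represents
$y\in\cU(\tM)$ exactly when it tends to $y$ along $\omega$. If $\Ad y_n\to\id$
in $\Aut(\M)$, then $\Ad y_n\to\id$ in $\Aut(\tM)$. Therefore
\begin{equation}\label{commute}
\cU(\M_\omega)\ \text{ and }\ \cU(\tM)\ \text{ are commuting subgroups of }E.
\end{equation}

\subsection*{Cocycle Conjugacy}
The next definition makes sense for any group and any factor.

\begin{definition}
A {\it twisted action} $(\alpha,u)$ of $Q$ on $\M$ consists of automorphisms
$\alpha_p\in\Aut(\M)$, $\alpha_1=\id$, and a normalized cochain
$u(p,q)\in\cU(\tM)$ such that
\[
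\alpha_p\alpha_q=\Ad u(p,q)\circ\alpha_{pq}\quad\text{on }\tM .
\]
Each $u(p,q)$ then normalizes $\M$. By associativity, the formula
\begin{equation}\label{omega}
\alpha_p(u(q,r))u(p,qr)=\Omega_{\alpha,u}(p,q,r)\,u(p,q)u(pq,r)
\end{equation}
defines a unitary $\Omega_{\alpha,u}(p,q,r)\in\cC$. We call $(\alpha,u)$
{\it centrally free} if $\alpha_p\notin\Cnt(\M)$ for $p\neq1$. Its
{\it perturbation} by unitaries $w_p\in\cU(\M)$, $w_1=1$, is the twisted action
\[
\alpha'_p=\Ad w_p\circ\alpha_p,\qquad
u'(p,q)=w_p\alpha_p(w_q)u(p,q)w_{pq}^* .
\]
\end{definition}

Perturbation leaves $\Omega$ unchanged. Indeed, it multiplies both
$\alpha_p(u(q,r))u(p,qr)$ and $u(p,q)u(pq,r)$ by
$w_p\,\alpha_p(w_q)\,\alpha_p\alpha_q(w_r)$ on the left and by $w_{pqr}^*$ on
the right.

\begin{theorem}\label{conj}
Let $(\alpha,u)$ and $(\beta,v)$ be centrally free twisted actions of $Q$ on
$\M$ such that, for all $p,q\in Q$,
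\begin{equation}\label{hyp}
\beta_p\alpha_p^{-1}\in\Intb(\M),\qquad u(p,q)v(p,q)^*\in\M,\qquad
\Omega_{\alpha,u}=\Omega_{\beta,v}.
\end{equation}
Then there is $\kappa\in\Intb(\M)$ such that $(\beta,v)$ is a perturbation of
$(\kappa\alpha\kappa^{-1},\kappa(u))$.
\end{theorem}

To prepare the proof, consider the Polish space and the Polish group
\begin{gather*}
X=\Aut(\M)^Q\times\cU(\tM)^{Q\times Q},\\
\Gamma=\{w\in\cU(\M)^Q: w_1=1\}\rtimes\Intb(\M),\qquad
(w,\kappa)(w',\kappa')=(w\kappa(w'),\kappa\kappa').
\end{gather*}
Let $(1,\kappa)$ act on $X$ by
$(\alpha,u)\mapsto(\kappa\alpha\kappa^{-1},\kappa(u))$, and let $(w,\id)$ act
by the perturbation formulas. This defines a continuous action of $\Gamma$. Let
$\Gamma_0$ be the dense subgroup of the pairs with $\kappa$ inner.

If $(\alpha,u)$ is a twisted action and $y\in\cU(\M)$, the perturbation by
$w_p=y\alpha_p(y^*)$ replaces $\alpha_p$ by
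$\Ad y\circ\alpha_p\circ\Ad y^*$, and $u(p,q)$ by
\[
y\,\alpha_p\alpha_q(y^*)\,u(p,q)\,\alpha_{pq}(y)\,y^*=y\,u(p,q)\,y^* .
\]
In other words,
\begin{equation}\label{inner}
\big((y\alpha_p(y^*))_p,\id\big)(\alpha,u)=(1,\Ad y)(\alpha,u).
\end{equation}
In particular, the $\Gamma_0$-orbit of $(\alpha,u)$ is the set of its
perturbations.

\begin{lemma}\label{dense}
Under the hypotheses of Theorem \ref{conj}, $(\beta,v)$ lies in the closure of
$\Gamma_0(\alpha,u)$.
\end{lemma}

\begin{proof}
By the first condition in \eqref{hyp}, there are perturbations
$(\alpha^n,u^n)$ of $(\alpha,u)$ with $\alpha^n_p\to\beta_p$ for every $p$. Put
\[
a^n(p,q)=u^n(p,q)v(p,q)^* .
\]
This unitary is in $\M$, by the second condition and because $u(p,q)$
normalizes $\M$. Moreover,
\[
\Ad a^n(p,q)=\alpha^n_p\alpha^n_q(\alpha^n_{pq})^{-1}\circ
(\beta_p\beta_q\beta_{pq}^{-1})^{-1}\longrightarrow\id ,
\]
so the sequence defines an element $a(p,q)\in\cU(\M_\omega)$.

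Let $\gamma_p\in\Aut(\M_\omega)$ be induced by $(\alpha_p^n)$. As $v(p,q)$
commutes with $\cU(\M_\omega)$ by \eqref{commute}, we have
$\gamma_p\gamma_q=\Ad a(p,q)\circ\gamma_{pq}$. Now write \eqref{omega} for
$(\alpha^n,u^n)$, substitute $u^n=a^nv$, and pass to $E$. Since
$\alpha^n_p(v(q,r))\to\beta_p(v(q,r))$, we obtain from \eqref{commute}
\begin{multline*}
\gamma_p(a(q,r))a(p,qr)\cdot\beta_p(v(q,r))v(p,qr)\\
=a(p,q)a(pq,r)\cdot\Omega_{\alpha,u}(p,q,r)v(p,q)v(pq,r).
\end{multline*}
The factors to the right of the dots are equal by the third condition in
\eqref{hyp}. Hence $(\gamma,a)$ is a cocycle action on $\M_\omega$.

Take $b_p$ as in Theorem \ref{ocneanu} i), represent it by unitaries $b^n_p$
with $b^n_1=1$, and perturb $(\alpha^n,u^n)$ by $b^n$. The new automorphisms
$\Ad b^n_p\circ\alpha^n_p$ tend to $\beta_p$ along $\omega$. The new unitaries
represent in $E$ the element
\[
b_p\gamma_p(b_q)a(p,q)v(p,q)b_{pq}^*=v(p,q),
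\]
so they tend to $v(p,q)$ along $\omega$.
\end{proof}

\begin{lemma}\label{stable}
Every centrally free twisted action $(\alpha,u)$ is a stable point of $X$.
\end{lemma}

\begin{proof}
Suppose $(w^n,\id)(\alpha,u)\to(\alpha,u)$. Then $\Ad w^n_p\to\id$, so
$w_p=(w^n_p)$ belongs to $\cU(\M_\omega)$, and in $E$ we have
\[
w_p\alpha_p(w_q)u(p,q)w_{pq}^*=u(p,q).
\]
By \eqref{commute}, $\alpha$ induces a genuine action of $Q$ on $\M_\omega$,
and $w_p\alpha_p(w_q)=w_{pq}$. Theorem \ref{ocneanu} ii) gives
$y\in\cU(\M_\omega)$ with $w_p=y\alpha_p(y^*)$. Represent $y$ by unitaries
$y_n$ and put $f^n_p=w^n_p\alpha_p(y_n)y_n^*$. Along $\omega$ we have
$f^n_p\to1$ and $\Ad y_n\to\id$, that is, $(f^n,\Ad y_n)\to1$ in $\Gamma$.
Finally, \eqref{inner} gives
\[
(w^n,\id)(\alpha,u)=(f^n,\Ad y_n)(\alpha,u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}]
The conditions \eqref{hyp} are symmetric, so by Lemma \ref{dense} each of the
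two points lies in the orbit closure of the other. Both are stable by Lemma
\ref{stable}. Proposition \ref{baire} yields $(\beta,v)\in\Gamma(\alpha,u)$.
\end{proof}

\section{The Invariants for the Case of Type III$_\lambda$, $0<\lambda<1$}

In this section $\M$ is any factor of type III$_\lambda$, $0<\lambda<1$, and
$G$ is any discrete group. We write $\equiv$ for equality modulo $\Int(\M)$,
and put
\[
T'=-\log\lambda,\qquad T=2\pi/T' .
\]

We need the following classical facts, \cite{Cn,CT,Tk}. There is a weight
$\psi$ with $\sigma^\psi_T=\id$, and we fix one. The automorphism
$\sigma^\psi_t$ is inner only for $t\in T\Z$, and its class is central in
$\Out(\M)$. The group $\Cntr(\M)$ of automorphisms with inner canonical
extension is $\Int(\M)\cdot\sigma^\psi_\R$. Write $\psi^{it}=e^{-itx}$ with $x$
self-adjoint, so that $\theta_s(x)=x+s$. Then $\cC$ is the algebra of
$T'$-periodic functions of $x$, and every $\alpha\in\Aut(\M)$ acts on it by a
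translation. The {\it modulus} $\md(\alpha)\in\R/T'\Z$ is the class of those
$s$ for which $\theta_s\alpha$ is trivial on $\cC$.

With $[\,\cdot\,]$ denoting the integer part, set for $t\in\R/T\Z$ and $s\in\R$
\[
e(t)=\exp\big(-itT'[x/T']\big),\qquad \zeta_t(s)=\theta_s(e(t))e(t)^* .
\]
Since $x-T'[x/T']$ is periodic, $e(t)$ differs from $\psi^{it}$ by a central
unitary. So $\Ad e(t)=\sigma^\psi_t$, and $\zeta_t(s)\in\cC$. Also
$\zeta_t(T')=e^{-iT't}$. As $\tM^\theta=\M$, we may describe the coset
$\cU_t=\cU(\M)e(t)$ as
\[
\cU_t=\{y\in\cU(\tM):\theta_s(y)=\zeta_t(s)y\text{ for all }s\in\R\}.
\]
This description shows that
\begin{equation}\label{graded}
\begin{gathered}
\cU_0=\cU(\M),\qquad \cU_t\cU_{t'}=\cU_{t+t'},\qquad \cU_t^*=\cU_{-t},\\
\theta_s\alpha(\cU_t)=\cU_t\quad\text{whenever}\quad s+T'\Z=\md(\alpha).
\end{gathered}
\end{equation}
The last equality holds because $\theta_s\alpha$ commutes with $\theta$ and
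fixes $\zeta_t$.

An {\it outer action} of $G$ is a map $\alpha:G\to\Aut(\M)$ with $\alpha_1=\id$
and $\alpha_g\alpha_h\equiv\alpha_{gh}$. We do not require it to be free. Outer
actions $\alpha$ and $\beta$ are {\it outer conjugate} if
$\beta_g\equiv\kappa\alpha_g\kappa^{-1}$, $g\in G$, for some
$\kappa\in\Aut(\M)$. The first three invariants of $\alpha$ are given by
\[
\m_\alpha(g)=\md(\alpha_g),\qquad N(\alpha)=\alpha^{-1}(\Cntr(\M)),\qquad
\alpha_n\equiv\sigma^\psi_{\nu_\alpha(n)},\quad n\in N(\alpha).
\]
Thus $N=N(\alpha)$ is a normal subgroup on which $\m=\m_\alpha$ vanishes, and
$\nu_\alpha$ belongs to the group $\operatorname{Hom}_G(N,\R/T\Z)$ of
conjugation invariant homomorphisms.

Put $Q=G/N$, and fix a cross-section $\fs:Q\to G$ with $\fs(1)=1$. Let
\begin{gather*}
\fn(p,q)=\fs(p)\fs(q)\fs(pq)^{-1}\in N,\\
Q_\m=\{\tilde p=(p,s)\in Q\times\R: s+T'\Z=\m(p)\},\qquad z_0=(1,T').
\end{gather*}

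\begin{definition}[{\cite[\S3]{KtT2}}]
Consider the group of pairs $(c,\nu)$, with $c\in\mathrm Z^3(Q_\m,\T)$ and
$\nu\in\operatorname{Hom}_G(N,\R/T\Z)$, such that
\begin{equation}\label{standard}
c(\tilde pz_0^j,\tilde qz_0^k,\tilde rz_0^l)
=e^{-ijT'\nu(\fn(q,r))}\,c(\tilde p,\tilde q,\tilde r),\qquad j,k,l\in\Z .
\end{equation}
Its quotient by the subgroup of pairs $(\partial f,0)$, where
$f\in\mathrm C^2(Q,\T)$ is viewed as a cochain on $Q_\m$, is denoted by
$\Hout(G,N,\T)$.
\end{definition}

The opposite identification of $\R/T\Z$ with $\T$ would only change the sign of
$\nu$.

Write $\alpha_p=\alpha_{\fs(p)}$ and $t(p,q)=\nu_\alpha(\fn(p,q))$. Since
$\nu_\alpha$ is conjugation invariant, $t$ is a $2$-cocycle on $Q$. We have
$\alpha_p\alpha_q\equiv\sigma^\psi_{t(p,q)}\alpha_{pq}$, so there are unitaries
\begin{equation}\label{choice}
u(p,q)\in\cU_{t(p,q)}
\end{equation}
which make $(\alpha,u)$ a twisted action of $Q$. They are unique up to
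$\cU(\M)\cap\cC=\T$. For $\tilde p=(p,s)\in Q_\m$, put
$\alpha_{\tilde p}=\theta_s\alpha_p$ and
\[
c_\alpha(\tilde p,\tilde q,\tilde r)
=\alpha_{\tilde p}(u(q,r))\,u(p,qr)\,\{u(p,q)u(pq,r)\}^* .
\]

\begin{lemma}\label{obstruction}
The function $c_\alpha$ is a $\T$-valued $3$-cocycle on $Q_\m$ satisfying
\eqref{standard} with $\nu=\nu_\alpha$, and
\begin{equation}\label{reduce}
c_\alpha(\tilde p,\tilde q,\tilde r)
=\theta_{-s}\big(\zeta_{t(q,r)}(s)\big)\,\Omega_{\alpha,u}(p,q,r),
\qquad \tilde p=(p,s).
\end{equation}
Multiplying $u$ by $f\in\mathrm C^2(Q,\T)$ multiplies $c_\alpha$ by
$\partial f$.
\end{lemma}

\begin{proof}
We have $\theta_s(u(q,r))=\zeta_{t(q,r)}(s)u(q,r)$, and $\alpha_p$ agrees with
$\theta_{-s}$ on $\cC$. This gives \eqref{reduce}, so $c_\alpha$ takes values
in $\cC$. By \eqref{graded} and the cocycle identity for $t$, it also takes
values in $\cU_0=\cU(\M)$. Hence it is scalar.

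Next, $\alpha_{\tilde p}\alpha_{\tilde q}=\Ad u(p,q)\circ
\alpha_{\tilde p\tilde q}$. So there are two ways to reduce
\[
\alpha_{\tilde p}\big(\alpha_{\tilde q}(u(r,k))u(q,rk)\big)u(p,qrk)
\]
to a scalar multiple of $u(p,q)u(pq,r)u(pqr,k)$. Comparing them, we get
\[
c_\alpha(\tilde q,\tilde r,\tilde k)\,
c_\alpha(\tilde p,\tilde q\tilde r,\tilde k)\,
c_\alpha(\tilde p,\tilde q,\tilde r)
=c_\alpha(\tilde p,\tilde q,\tilde r\tilde k)\,
c_\alpha(\tilde p\tilde q,\tilde r,\tilde k),
\]
the cocycle identity. Condition \eqref{standard} holds because $c_\alpha$ does
not involve the real coordinates of $\tilde q$ and $\tilde r$, and
$\theta_{T'}$ multiplies $u(q,r)$ by $e^{-iT't(q,r)}$. The last assertion is
immediate from the definition.
\end{proof}

\begin{definition}
The class $\Obm(\alpha)=[c_\alpha,\nu_\alpha]\in\Hout(G,N,\T)$ is the
{\it modular obstruction} of $\alpha$.
\end{definition}

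\begin{remark}
The union of the $\cU_t$ is the group $\widetilde{\cU}_0(\M)$ of \cite{KtT2}.
Our formula for $c_\alpha$ is that of \cite[Lemma 4.5]{KtT2}, written with a
cross-section of $G\to Q$ as prescribed in \cite[Remark 4.7]{KtT2}. The class
does not depend on $\psi$. For another choice $\psi'$, the unitary
$\psi'^{\,iT}\psi^{-iT}\in\M\cap\cC$ is a scalar. So $\zeta_t$ and $\cU_t$ are
replaced by their images under one $\theta_r$, and replacing $u$ by
$\theta_r(u)$ does not change the scalars $c_\alpha$.
\end{remark}

\section{Classification of Outer Actions on the AFD Factor of Type
III$_\lambda$, $0<\lambda<1$}

\begin{theorem}[Katayama--Takesaki]\label{main}
Let $G$ be a discrete group and $\M$ a factor of type {\rm III}$_\lambda$,
$0<\lambda<1$.
\begin{enumerate}
\item[i)] Outer conjugate outer actions of $G$ on $\M$ have the same $\m$, $N$,
$\nu$ and $\Obm$.
\item[ii)] Suppose that $G$ is countable and amenable, and that $\M$ is AFD
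with separable predual. Then two outer actions with the same $\m$, $N$, $\nu$
and $\Obm$ are outer conjugate, by an approximately inner automorphism.
\item[iii)] The abelian group $\Hout(G,N,\T)$ is compact. If $G$ is countable,
it is metrizable, and in particular separable.
\end{enumerate}
\end{theorem}

AFD factors of type III with separable predual are strongly stable, \cite{Tk},
so \S2 applies to them. Its hypotheses will be checked by means of the
following result, announced by Connes and proved by Kawahigashi, Sutherland and
Takesaki.

\begin{theorem}[{\cite[Theorem 1]{KwST}}]\label{kst}
Let $\M$ be an AFD factor of type {\rm III} with separable predual. An
automorphism of $\M$ is approximately inner if and only if it acts trivially on
$\cC$. Moreover, $\Cnt(\M)=\Cntr(\M)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
i) Let $\beta_g=\Ad w_g\circ\kappa\alpha_g\kappa^{-1}$ with $w_1=1$. The moduli
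agree because $\R/T'\Z$ is abelian. The data $N$ and $\nu$ agree because the
modular group is central in $\Out(\M)$.

Choose $s$ such that $\hat\kappa=\theta_s\kappa$ is trivial on $\cC$, and note
that $\hat\kappa\alpha_p\hat\kappa^{-1}=\kappa\alpha_p\kappa^{-1}$. By
\eqref{graded}, $\hat\kappa(u)$ is a choice of unitaries \eqref{choice} for
$\kappa\alpha\kappa^{-1}$, and it gives the cocycle
$\hat\kappa(c_\alpha)=c_\alpha$. Perturbation by $w_{\fs(p)}$ preserves
\eqref{choice} and $\Omega$, so it preserves this cocycle by \eqref{reduce}.
Thus $\Obm(\beta)=\Obm(\alpha)$.

ii) Let $\alpha$ and $\beta$ have the same invariants. They then share the
countable amenable group $Q$, the group $Q_\m$ and the cocycle $t$. Choose
$u(p,q)$ and $v(p,q)$ in $\cU_{t(p,q)}$ for $\alpha$ and $\beta$ respectively.
By Lemma \ref{obstruction}, we can multiply $v$ by a scalar cochain so that
$c_\alpha=c_\beta$. Then:
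\begin{enumerate}
\item[a)] $\Omega_{\alpha,u}=\Omega_{\beta,v}$, by \eqref{reduce};
\item[b)] $u(p,q)v(p,q)^*\in\cU_0=\cU(\M)$, by \eqref{graded};
\item[c)] $\beta_p\alpha_p^{-1}\in\Intb(\M)$, by Theorem \ref{kst}, since the
moduli agree;
\item[d)] both twisted actions are centrally free, by Theorem \ref{kst}, since
$\fs(p)\notin N$ for $p\neq1$.
\end{enumerate}
Theorem \ref{conj} provides $\kappa\in\Intb(\M)$ with
$\kappa\alpha_p\kappa^{-1}\equiv\beta_p$ for all $p\in Q$. For $g=n\fs(p)$ with
$n\in N$, the centrality of the modular group in $\Out(\M)$ now gives
\[
\kappa\alpha_g\kappa^{-1}
\equiv\kappa\sigma^\psi_{\nu(n)}\kappa^{-1}\circ\kappa\alpha_p\kappa^{-1}
\equiv\sigma^\psi_{\nu(n)}\circ\beta_p\equiv\beta_g .
\]

iii) The pairs $(c,\nu)$ form a closed subgroup of the compact group
$\T^{Q_\m^3}\times(\R/T\Z)^N$. The pairs $(\partial f,0)$ form a continuous
image of the compact group $\mathrm C^2(Q,\T)$, hence a closed subgroup. If $G$
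is countable, so are $N$ and $Q_\m$, and all these groups are metrizable.
\end{proof}

\section{Classification of Outer Actions on the AFD Factor of Type III$_1$}

Let $\M$ be of type III$_1$. Now $\cC=\mathbb C$. For any faithful semi-finite
normal weight $\psi$, we still have $\Cntr(\M)=\Int(\M)\cdot\sigma^\psi_\R$,
but $\sigma^\psi_t$ is inner only for $t=0$. So an outer action $\alpha$ of $G$
gives $N(\alpha)$ as before, and $\nu_\alpha\in\operatorname{Hom}_G(N,\R)$.

The construction of \S3 applies with
\[
e(t)=\psi^{it},\qquad \zeta_t(s)=e^{-ist},\qquad Q_\m=Q\times\R,
\]
where $t\in\R$. The relations \eqref{graded} hold with no restriction on $s$,
and \eqref{reduce} becomes the formula of \cite[Theorem 5.1]{KtT2}:
\[
c_\alpha(\tilde p,\tilde q,\tilde r)
=e^{-is\nu_\alpha(\fn(q,r))}\,\Omega_{\alpha,u}(p,q,r).
\]
Restricting to $Q\times\{0\}$, we see that $\Omega_{\alpha,u}$ is a scalar
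$3$-cocycle on $Q$. Its class $[\Omega_\alpha]\in\mathrm H^3(Q,\T)$ does not
depend on the choice \eqref{choice}.

\begin{theorem}
The data $N(\alpha)$, $\nu_\alpha$ and $[\Omega_\alpha]$ are outer conjugacy
invariants of an outer action $\alpha$ of a discrete group $G$ on a factor $\M$
of type {\rm III}$_1$. They are complete if $G$ is countable and amenable and
$\M$ is AFD with separable predual.
\end{theorem}

\begin{proof}
Invariance is proved as in Theorem \ref{main} i), with $\hat\kappa=\kappa$.
Suppose that $\alpha$ and $\beta$ have the same invariants. Rescale $v$ so that
$\Omega_{\alpha,u}=\Omega_{\beta,v}$, which is statement a) in the proof of
Theorem \ref{main} ii). Statements b) and d) hold for the same reasons as
there, and c) holds by Theorem \ref{kst} because $\cC=\mathbb C$. Theorem
\ref{conj} gives $\kappa$ with $\kappa\alpha_p\kappa^{-1}\equiv\beta_p$ on $Q$.
This extends to $G$ by the centrality of the modular group in $\Out(\M)$.
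\end{proof}

\begin{thebibliography}{KwST}

\bibitem[Cn]{Cn} A. Connes, {\it Une classification des facteurs de type III},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 6} (1973), 133--252.

\bibitem[CT]{CT} A. Connes and M. Takesaki, {\it The flow of weights on factors
of type III}, T\^ohoku Math. J. {\bf 29} (1977), 473--575.

\bibitem[Ef]{Ef} E. G. Effros, {\it Transformation groups and $C^*$-algebras},
Ann. of Math. {\bf 81} (1965), 38--55.

\bibitem[EK]{EK} D. E. Evans and A. Kishimoto, {\it Trace scaling automorphisms
of certain stable AF algebras}, Hokkaido Math. J. {\bf 26} (1997), 211--224.

\bibitem[HS]{HS} U. Haagerup and E. St\o rmer, {\it Equivalence of normal
states on von Neumann algebras and the flow of weights}, Adv. Math. {\bf 83}
(1990), 180--262.

\bibitem[JT]{JT} V. F. R. Jones and M. Takesaki, {\it Actions of compact
abelian groups on semifinite injective factors}, Acta Math. {\bf 153} (1984),
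213--258.

\bibitem[Ke]{Ke} A. S. Kechris, {\it Classical Descriptive Set Theory},
Graduate Texts in Math. {\bf 156}, Springer, 1995.

\bibitem[KtST]{KtST} Y. Katayama, C. E. Sutherland and M. Takesaki, {\it The
characteristic square of a factor and the cocycle conjugacy of discrete group
actions on factors}, Invent. Math. {\bf 132} (1998), 331--380.

\bibitem[KtT1]{KtT1} Y. Katayama and M. Takesaki, {\it Outer actions of a
countable discrete amenable group on approximately finite dimensional factors
I, General theory}, Contemp. Math. {\bf 365} (2004), 181--237.

\bibitem[KtT2]{KtT2} Y. Katayama and M. Takesaki, {\it Outer actions of a
discrete amenable group on approximately finite dimensional factors II, the
III$_\lambda$-case, $\lambda\ne0$}, Math. Scand. {\bf 100} (2007), 75--129;
arXiv:math/0603593.

\bibitem[KwST]{KwST} Y. Kawahigashi, C. E. Sutherland and M. Takesaki, {\it The
structure of the automorphism group of an injective factor and the cocycle
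conjugacy of discrete abelian group actions}, Acta Math. {\bf 169} (1992),
105--130.

\bibitem[M1]{M1} T. Masuda, {\it Evans--Kishimoto type argument for actions of
discrete amenable groups on McDuff factors}, Math. Scand. {\bf 101} (2007);
arXiv:math/0505311.

\bibitem[M2]{M2} T. Masuda, {\it Unified approach to the classification of
actions of discrete amenable groups on injective factors}, J. Reine Angew.
Math. {\bf 683} (2013), 1--47; arXiv:1006.1176.

\bibitem[M3]{M3} T. Masuda, {\it Classification of outer actions of discrete
amenable groupoids on injective factors}, arXiv:2008.10205.

\bibitem[Me]{Me} J. Melleray, {\it Some aspects of topological dynamics of
Polish groups (with an introduction to descriptive set theory)},
arXiv:2602.23799.

\bibitem[Oc]{Oc} A. Ocneanu, {\it Actions of Discrete Amenable Groups on von
Neumann Algebras}, Lecture Notes in Math. {\bf 1138}, Springer, 1985.

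\bibitem[Tk]{Tk} M. Takesaki, {\it Theory of Operator Algebras II, III},
Springer, 2003.

\end{thebibliography}
\end{document}
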